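# Sharp tower bounds for Ramsey numbers of partial Steiner systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $r\ge4$ colours we determine, up to a constant factor at the top of the tower, the largest Ramsey number of an $n$-vertex partial Steiner $(k,\ell)$-system. It is $t_{k-1}(\Theta(n))$ for $3\le \ell<k$, as for the complete hypergraph, and $t_{k-1}(\Theta(n/\log n))$ for $\ell=2$. We also show that hypergraphs of arbitrarily large girth attain the full tower height, and we prove two-colour lower bounds. This answers the three questions of Basu, Dobak, Rödl and Sales.

## 1. Introduction

Let $R(H;r)$ be the $r$-colour Ramsey number of a $k$-graph $H$. Put $t_0(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. Logarithms are to base 2.

A *$(k,\ell)$-system* is a $k$-graph in which every $\ell$-set lies in at most one edge. A $(k,2)$-system is called *linear*. Let $S_{k,\ell}(n;r)$ be the maximum of $R(H;r)$ over all $(k,\ell)$-systems $H$ on $n$ vertices. A *cycle* of length $i\ge2$ consists of distinct vertices $v_1,\dots,v_i$ and distinct edges $e_1,\dots,e_i$ with $v_j,v_{j+1}\in e_j$, indices modulo $i$. The *girth* is the length of a shortest cycle.

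### Previous results

Erdős and Rado [9] proved $R(K_n^{(k)};r)\le t_{k-1}(Cn)$, where $C=C(k,r)$. The Erdős–Hajnal stepping-up construction [8, 12] gives
$$R(K_n^{(k)};4)\ge t_{k-1}(cn),\qquad R(K_n^{(k)};2)\ge t_{k-2}(cn^2).$$

Basu, Dobak, Rödl and Sales [2] proved that
$$S_{k,k-1}(n;4)\ge t_{k-1}(n^{c_k})$$
for a small $c_k>0$. They report that Conlon, Fox and Sudakov obtained the case $k=3$ independently. To my knowledge, this and the Erdős–Rado bound were the best estimates known. The authors of [2] asked three questions.

1. For which $\ell$ do $(k,\ell)$-systems attain this tower height?
2. Can 3-graphs of every fixed girth have doubly exponential Ramsey numbers? They note that their method handles girth 4, and leave girth 5 open.
3. Do $(k,k-1)$-systems satisfy two-colour bounds like those for cliques?

There are related results for $k$-graphs of maximum degree $\Delta$. Extending [5], Bradač, Hunter and Sudakov [4] constructed examples with $R(H;4)\ge t_{k-1}(c\Delta)n$. Fan and Lin [10] constructed examples with $R(H;2)\ge t_{k-2}(c\Delta\log\log\Delta)n$. These hypergraphs are not linear. He, Nie, Wigderson and Yu [13] proved tower-type bounds for a fixed linear hypergraph against a large clique.

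### New results

**Theorem 1.** Fix $k\ge3$ and $r\ge4$. There are $c,C>0$ such that, for all large $n$,
$$t_{k-1}(cn/\log n)\le S_{k,2}(n;r)\le t_{k-1}(Cn/\log n)$$
and, for $3\le\ell<k$,
$$t_{k-1}(cn)\le S_{k,\ell}(n;r)\le t_{k-1}(Cn).$$

Thus $n^{c_k}$ in the theorem of [2] can be replaced by $cn$ for $k\ge4$ and by $cn/\log n$ for $k=3$. Both are optimal up to the value of $c$.

A $(k,3)$-system is a $(k,\ell)$-system for every $\ell\ge3$, and girth at least 3 means linear. Theorem 1 therefore follows from the Erdős–Rado bound and the next three theorems, taking $g=3$ and $\Delta=n$ in the first.

**Theorem 2.** Fix $k,g\ge3$. There are $c,\Delta_0>0$ such that, whenever $\Delta_0\le\Delta\le n^{1/(g-2)}$, some $n$-vertex $k$-graph $H$ of girth at least $g$ and maximum degree at most $\Delta$ satisfies
$$R(H;4)\ge t_{k-1}(c\Delta/\log\Delta)\,n,\qquad R(H;2)\ge t_{k-2}(c\Delta)\,n.$$

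**Theorem 3.** Fix $k\ge4$. There is $c>0$ such that, for all large $n$, some $n$-vertex $(k,3)$-system $H$ satisfies
$$R(H;4)\ge t_{k-1}(cn),\qquad R(H;2)\ge t_{k-2}(cn^2).$$

**Theorem 4.** Fix $k\ge3$ and $r\ge2$. There is $C$ such that, for all large $n$, every linear $k$-graph $H$ on $n$ vertices satisfies
$$R(H;r)\le t_{k-1}(Cn/\log n).$$

Theorems 2 and 3 answer all three questions above.

### Methods and credit

For the lower bounds, we find a small family of fairly dense hypergraphs, called witnesses. Wherever $n$ vertices are placed in the stepping-up colouring, each colour is absent from some witness. A sparse random hypergraph meets all the witnesses. Playing a random hypergraph against a random base colouring follows Graham, Rödl and Ruciński [11] and [4]. Descending the binary tree to lower the uniformity follows [3, 4, 13]. The deletion argument is Krivelevich's [14].

For the upper bound, we split a linear hypergraph into $O(n/\log n)$ cells and embed each cell in one step. The argument builds on the Erdős–Rado method, on its on-line and multipartite versions due to Conlon, Fox and Sudakov [6, 7], and on dependent random choice.

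## 2. Lower bounds

### 2.1 The colourings

Fix $b\in\{2,3\}$ and a large integer $a$. Put $M=\lfloor 2^{a^{b-1}/100}\rfloor$ and $\Omega_b=\{0,\dots,M-1\}$. Choose a colouring $\chi_b$ of the $b$-subsets of $\Omega_b$ with colours $1,2$ such that

$$\text{every $a$-set has at least }\tfrac14\tbinom ab\text{ subsets of each colour.}\tag{1}$$

A random colouring works. By Hoeffding's inequality, it fails with probability at most $2M^a\exp(-\binom ab/8)<1$.

For $j>b$, let $\Omega_j=\{0,\dots,2^{|\Omega_{j-1}|}-1\}$. For distinct $x,y\in\Omega_j$, let $\delta(x,y)\in\Omega_{j-1}$ be the most significant binary position in which they differ. The *$\delta$-sequence* of $x_1<\dots<x_j$ is $(\delta_1,\dots,\delta_{j-1})$, where $\delta_i=\delta(x_i,x_{i+1})$. Consecutive terms are distinct. Define $\chi_j(\{x_1,\dots,x_j\})$ as follows.

- If $j=3$, so that $b=2$, use $\chi_2(\{\delta_1,\delta_2\})$ when $\delta_1<\delta_2$, and $2+\chi_2(\{\delta_1,\delta_2\})$ otherwise.
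- If $j\ge4$ and the sequence is monotone, use $\chi_{j-1}(\{\delta_1,\dots,\delta_{j-1}\})$.
- If $j\ge4$ and the sequence is not monotone, use colour 1 when $\delta_1<\delta_2$, and colour 2 otherwise.

These colourings use four colours when $b=2$ and two colours when $b=3$.

### 2.2 Witnesses

Let $G$ be a hypergraph on a set $Y$, and let $W$ be disjoint from $Y$. Write $G*W$ for the hypergraph on $Y\cup W$ with edges $e\cup\{w\}$, where $e\in G$ and $w\in W$.

An *$\eta$-witness on $V$* is a $j$-graph $A=G*W_1*\dots*W_l$, with $l\ge0$ and all vertices in $V$, of one of two kinds.

- **Kind I.** $G$ is a vertex-disjoint union of at most $a/\eta$ complete bipartite graphs, and $e(A)\ge\eta|V|^j/a$.
- **Kind II.** For some map $\phi:Y\to\Omega_b$, the edges of $G$ are all the $b$-subsets of $Y$ mapped onto $b$-sets of one fixed $\chi_b$-colour, and $e(A)\ge\eta|V|^j$.

Witnesses of kind I may be sparser, but there are far fewer of them.

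**Lemma 5.** For each $j\ge b$ there is $\eta_j>0$, independent of $a$, with the following property. Let $V\neq\emptyset$, let $f:V\to\Omega_j$ have all fibres of size at most $\eta_j|V|/a$, and let $\gamma$ be a colour. Then there is a $j$-uniform $\eta_j$-witness on $V$ each of whose edges is mapped by $f$ onto a $j$-set of colour different from $\gamma$.

*Proof.* Write $v=|V|$. We use induction on $j$.

For $j=b$, take $\eta_b=1/600$. Choose $\gamma'\in\{1,2\}\setminus\{\gamma\}$, and let $G$ consist of the $b$-sets mapped onto $b$-sets of colour $\gamma'$. Sample $2a$ vertices uniformly and independently. The expected number whose image repeats an earlier image is at most $\binom{2a}2\eta_b/a<a/2$. So with probability at least $1/2$ there are at least $a$ distinct images. By (1),
$$\frac{b!\,e(G)}{v^b}\binom{2a}b\ge\frac18\binom ab .$$
For large $a$ this gives $e(G)\ge v^b/600$, so $G$ is a witness of kind II.

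Now let $j>b$, and put
$$\eta=\eta_{j-1},\qquad \theta=4^{-2j},\qquad \eta_j=\frac{\eta(\theta/2)^j}{36},\qquad \beta=\frac{\eta\theta v}{2a}.$$
Every fibre of $f$ has size at most $\beta/3<\theta v$.

*Removing blocks.* Start with $V$ as the current set. Find the most significant position in which the images of the current set do not all agree. Split the set by the digit in that position and remove the smaller part, breaking ties arbitrarily. Call the removed part a *block* and the position its *height*. The block is *left* if its digit is 0, and *right* otherwise. Repeat with the remaining set.

Heights strictly decrease. Suppose $u$ belongs to a block and $w$ remains after that block is removed. Then $\delta(f(u),f(w))$ is the height of the block, and $f(u)<f(w)$ exactly when the block is left. Distinct images within a block have $\delta$-value smaller than its height.

Group the removals into $2j$ phases. A phase starting with $\rho$ vertices ends as soon as at most $\rho/2$ remain. More than $\rho/4$ then remain. Hence the current set always has more than $\theta v$ vertices and is never a single fibre, so all phases can be completed. Let $W$ be the final set.

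Each phase removes at least $\theta v$ vertices on one side, left or right. Choose $j-1$ phases for which this side is the same. Let $U_1,\dots,U_{j-1}$, in order of removal, be the unions of the blocks on that side in these phases. Each of these sets, and $W$, has size at least $\theta v$.

*Two sorts of $j$-sets.* Consider $j$-sets with one vertex in $W$ and the others in $\bigcup_iU_i$.

Call such a set *spread* if those $j-1$ vertices lie in distinct blocks. The $\delta$-sequence of its image lists their heights, decreasing in the left case and increasing in the right case.

Call it *doubled* if two of them lie in one block and have different images, while the other $j-3$ lie in distinct further blocks. Let the heights be $d_1>\dots>d_{j-2}$. Suppose the pair lies at height $d_i$ and has $\delta$-value $d^*<d_i$. The $\delta$-sequence is then
$$(d_1,\dots,d_{i-1},d^*,d_i,\dots,d_{j-2})$$
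in the left case, and its reverse in the right case. This has the following consequences on either side.

- If $j\ge4$ and $i=1$, the sequence begins with an ascent and ends with a descent. The colour is 1.
- If $j\ge4$ and $i=j-2$, it begins with a descent and ends with an ascent. The colour is 2.
- If $j=3$, spread sets use one of the palettes $\{1,2\}$, $\{3,4\}$, and doubled sets use the other.

If $j=3$ and $\gamma$ is outside the palette of spread sets, take the complete bipartite graph $G$ between $U_1$ and $U_2$. Then $G*W$ is the required witness, of kind I.

In every other case we can choose $i\in\{1,j-2\}$ so that the following holds.

$(*)$ No doubled set with its pair in $U_i$ and one vertex in each other member of $U_1,\dots,U_{j-2}$ has colour $\gamma$.

Call a block *large* if it has more than $\beta$ vertices.

*Case 1: at least half of $U_i$ lies in large blocks.* Each large block $B$ is a union of fibres of size at most $|B|/3$. Split it into two unions of fibres, each of size at least $|B|/3$, and take the complete bipartite graph between them. This graph has at least $\beta|B|/9$ edges.

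Let $G$ be the union of these graphs over the large blocks of $U_i$. It has at most $v/\beta\le a/\eta_j$ components and at least $\beta\theta v/18$ edges. Extend $G$, using $*$, by $W$ and by each $U_l$ with $l\le j-2$ and $l\ne i$. The result has at least
$$\beta(\theta v)^{j-1}/18\ge\eta_jv^j/a$$
edges. By $(*)$, it is the required witness, of kind I.

*Case 2: the union $V'$ of the other blocks of $U_i$ has size at least $\theta v/2$.* Let $f':V'\to\Omega_{j-1}$ send each vertex to the height of its block. Its fibres have size at most $\beta\le\eta|V'|/a$.

There is a colour $\gamma'$ such that a spread set has colour $\gamma$ exactly when its set of heights has $\chi_{j-1}$-colour $\gamma'$. Apply induction to $f'$ and $\gamma'$, obtaining a witness $A'$. All edges of $A'*W$ are spread and avoid colour $\gamma$. Since $\eta|V'|^{j-1}|W|\ge\eta_jv^j$, this is an $\eta_j$-witness of the same kind as $A'$. ∎

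### 2.3 Meeting every witness

**Lemma 6.** Let $E$ be a finite set and $0<p\le1$. Let $\mathcal C$ be a family of nonempty subsets of $E$, each of size at most $g$, such that
$$\sum_{F\in\mathcal C:\ x\in F}p^{|F|-1}\le\frac1{16g}\qquad\text{for every }x\in E.\tag{2}$$
Form $E_p$ by keeping each element independently with probability $p$. Obtain $E'$ by deleting the union of a maximal family of disjoint members of $\mathcal C$ contained in $E_p$. Then $E'$ contains no member of $\mathcal C$, and each nonempty $A\subseteq E$ satisfies
$$\Pr(A\cap E'=\emptyset)\le2\exp\bigl(-p|A|/(8g)\bigr).$$

*Proof.* The first assertion follows from maximality. Put $\mu=p|A|$ and $y=\lceil\mu/(2g)\rceil$. By Chernoff's inequality, $|A\cap E_p|\le\mu/2$ has probability at most $\exp(-\mu/8)$.

If $|A\cap E_p|>\mu/2$ and $A\cap E'=\emptyset$, then $E_p$ contains $y$ disjoint members of $\mathcal C$ that meet $A$. This has probability at most
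$$\frac1{y!}\Bigl(\sum_{F\in\mathcal C:\,F\cap A\ne\emptyset}p^{|F|}\Bigr)^y\le\Bigl(\frac{\mathrm e\mu}{16gy}\Bigr)^y\le(\mathrm e/8)^y\le\exp(-y).\qquad∎$$

*Proof of Theorems 2 and 3.* Let $E$ be the set of $k$-subsets of $[2n]$, and let $p=Dn^{1-k}$. We choose $D$ and $\mathcal C$ using a small constant $\varepsilon>0$. In both cases we may assume that $D$ is as large as needed.

For Theorem 2, put $D=\varepsilon\Delta$, and let $\mathcal C$ consist of the edge sets of cycles of length less than $g$. A cycle of length $i$ spans at most $i(k-1)$ vertices. So the sum in (2) is
$$\sum_{i=2}^{g-1}O\bigl(n^{i(k-1)-k}p^{i-1}\bigr)=O(D^{g-2}/n)=O(\varepsilon).$$

For Theorem 3, put $D=\varepsilon n^2$ and $g=2$, and let $\mathcal C$ consist of the pairs of edges sharing at least three vertices. The sum is $O(n^{k-3}p)=O(\varepsilon)$. Thus (2) holds in both cases.

For a small constant $\kappa>0$, use the two colourings of Section 2.1 with
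$$a=\lfloor\kappa\min(D/\log D,\,n)\rfloor\quad(b=2),\qquad a=\lfloor\kappa\sqrt D\rfloor\quad(b=3).$$
For either value of $b$,
$$D/a\ge(\log a)/\kappa,\qquad D\ge a^{b-1}/\kappa,\qquad a\le\kappa n.\tag{3}$$

Write $\eta=\eta_k$, and consider all $k$-uniform $\eta$-witnesses $A$ on $n$-subsets of $[2n]$. We count them by recording the role of each vertex.

- There are at most $(2a/\eta+k)^{2n}=\exp(O(n\log a))$ of kind I. Each has $p\,e(A)\ge\eta Dn/a$.
- There are at most $2(M+k)^{2n}=\exp(O(na^{b-1}))$ of kind II. Each has $p\,e(A)\ge\eta Dn$.

The implied constants do not depend on $\kappa$. Choose $\kappa\le\eta$ small enough. Then (3), Lemma 6 and a union bound show that, with probability greater than $1/2$, the set $E'$ meets every witness for both values of $b$. By Markov's inequality, $|E'|\le2^{k+1}Dn$ with probability at least $1/2$. Fix an outcome with both properties.

Let $H$ be the subhypergraph of $E'$ induced by the $n$ vertices of smallest degree. It contains no member of $\mathcal C$, and it shares an edge with every witness on $V(H)$. Its maximum degree is at most $k2^{k+1}D$, which is at most $\Delta$ in Theorem 2 if $\varepsilon$ is small.

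Colour the $k$-subsets of $\Omega_k\times[\lfloor\eta n/a\rfloor]$ as follows. If the first coordinates are distinct, use their $\chi_k$-colour. Otherwise use colour 1. A copy of $H$ in colour $\gamma$ would project to a map $f:V(H)\to\Omega_k$ with fibres of size at most $\eta n/a$. The witness given by Lemma 5 contains an edge of $H$, and that edge does not have colour $\gamma$. This is a contradiction.

Hence, with $r=4$ for $b=2$ and $r=2$ for $b=3$,
$$R(H;r)>t_{k-b}(M)\,\frac{\eta n}{2a}\ge t_{k-b+1}(a^{b-1}/200)\,n.$$
Substituting the values of $a$ proves both theorems. ∎

## 3. The upper bound for linear hypergraphs

### 3.1 Partitioning a linear hypergraph

For distinct vertices $x,y$ in an edge $e$ of a linear $k$-graph, put $T_{xy}=e\setminus\{x,y\}$. Put $T_{xy}=\emptyset$ if there is no such edge or if $x=y$.

**Lemma 7.** Fix $k\ge3$ and let $n$ be large. The vertices of any $n$-vertex linear $k$-graph can be partitioned into at most $\log n$ linearly ordered *layers*, and the layers into *cells*, so that:

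1. there are at most $83kn/\log n$ cells, each of size at most $\log n$;
2. if $x,y$ lie in one cell, then all vertices of $T_{xy}$ lie in earlier layers.

*Proof.* Give the vertices independent random ranks, rank $i\ge1$ having probability $2^{-i}$. Put $I=\lceil\log\log n\rceil$. Let $U_i$ be the set of vertices of rank $i$, and $U_\infty$ the set of vertices of rank greater than $I$. The layers, in order, are $U_\infty,U_I,\dots,U_1$.

For $i\le I$, define a graph $G_i$ on all the vertices by joining distinct $x,y$ if every vertex of $T_{xy}$ has rank greater than $i$. Each pair is an edge with probability at least $p_i=2^{-i(k-2)}$. Let $\Gamma_i$ be the adjacency matrix of $G_i$ minus its expectation.

Expand $\operatorname{tr}\Gamma_i^4$ as a sum over $(x_1,x_2,x_3,x_4)$. Each term has absolute value at most 1. By independence, it has mean zero unless $T_{x_1x_2}$ meets one of $T_{x_2x_3}$, $T_{x_3x_4}$, $T_{x_4x_1}$.

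By linearity, for given $x$ and $v$ there are at most $k$ vertices $y$ with $v\in T_{xy}$. Given $x_1,x_2$, there are at most $k$ choices for a common vertex $v$. Each of the three possibilities therefore accounts for at most $k^2n^3$ quadruples, and
$$\mathbb E\operatorname{tr}\Gamma_i^4\le3k^2n^3.$$
By Markov's inequality, with probability $1-o(1)$ the operator norms satisfy $\|\Gamma_i\|\le n^{0.8}$ for all $i\le I$.

The random variable
$$Z=|U_\infty|+\sum_{i\le I}\frac{20ki\,|U_i|}{\log n}$$
has mean at most $41kn/\log n$. Fix ranks for which the norm bounds hold and $Z\le82kn/\log n$.

If $|X|\ge n^{0.9}$, then $G_i[X]$ has average degree at least
$$p_i(|X|-1)-n^{0.8}\ge p_i|X|/2\ge2^{-ik}|X|.$$
Starting from any set of at least $n^{0.95}$ vertices, repeatedly choose a vertex of maximum degree and pass to its neighbourhood. After $l\le\log n/(20ki)$ steps at least $n^{0.9}$ vertices remain. So the set contains a $G_i$-clique of size $\lceil\log n/(20ki)\rceil$.

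Remove cliques of this size from $U_i$ until fewer than $n^{0.95}$ vertices remain. Make these cliques cells, and make all other vertices, including those of $U_\infty$, singleton cells. There are at most $Z+In^{0.95}\le83kn/\log n$ cells. Property 2 follows from the definition of $G_i$. ∎

### 3.2 A monochromatic structure for embedding cells

**Proposition 8.** Fix $r\ge2$. There is $C$ such that the following holds for all large $s$ and all integers $1\le d\le s/4$. Let $\chi$ be an $r$-colouring of the triples of an ordered set of size at least $t_2(Cs)$. Then there are a colour $\gamma$ and sets $A_1<\dots<A_s$ with the following properties.

(i) Every triple meeting three of the sets has colour $\gamma$.

(ii) Let $0\le i\le s$ and $X\subseteq A_1\cup\dots\cup A_i$ with $|X|\le d$. For all but at most $4d$ indices $j>i$, there is $B\subseteq A_j$ with $|B|\ge s$ such that $\chi(xyy')=\gamma$ for all $x\in X$ and all distinct $y,y'\in B$.

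*Proof.* Put
$$h=2rs,\qquad q=r^h,\qquad m=8q^2,\qquad L=m^6,$$
$$Q=r^{mL},\qquad P=(2Q)^{2L},\qquad K=Q^2P^{L+1}.$$
Since $\log(K^m)=O(m^2L^3)=2^{O(s)}$, we may assume that the ground set has at least $K^m$ elements.

We shall construct sets $V_1<\dots<V_m$, each of size $L$. Write $V_{<j}=\bigcup_{i<j}V_i$. A *$j$-type* is a function $V_{<j}\to[r]$, so there are at most $Q$ of them. The $j$-type of a pair $yz$ outside $V_{<j}$ is the function $x\mapsto\chi(xyz)$.

Together with $V_j$ we choose $j$-types $\tau_j$ and $\lambda_y$, for $y\in V_j$, such that:

(a) if $y\in V_j$ and $z\in V_l$ with $l>j$, then $yz$ has $j$-type $\tau_j$;

(b) if $y'<y$ both lie in $V_j$, then $y'y$ has $j$-type $\lambda_y$.

A third requirement concerns the following random experiment.

**The filing experiment.** Choose $y_j\in V_j$ uniformly and independently, and process them in order. Some will be filed at words over $[r]$ of length less than $h$. There are fewer than $q$ such words, all initially unoccupied. The experiment stops once a word of length $h-1$ is occupied.

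Suppose it is still running at step $j$. To find the *address* of a $j$-type $\sigma$, start at the empty word. While the current word is occupied, say by $x$, append the letter $\sigma(x)$. The address is the unoccupied word reached. If $\tau_j$ and $\lambda_{y_j}$ have the same address, file $y_j$ there. Otherwise do nothing at this step.

Let $\pi_j$ be the probability that the experiment is still running after $j-1$ steps. We require that

(c) $y_j$ is filed with probability at least $\pi_j/(4q)$.

The sets and types will be chosen deterministically. They do not depend on the outcome of the experiment.

**Step 1: constructing the sets.** Before step $j$ we have a reservoir $S>V_{<j}$ with $|S|\ge K^{m-j+1}$, from which all remaining sets will be chosen. Initially $S$ is the ground set.

Consider an $(L+1)$-set $V\cup\{z\}\subseteq S$ with largest element $z$. Call it *good* if there are types $\tau_j$ and $(\lambda_y)_{y\in V}$ such that every pair $yz$ with $y\in V$ has type $\tau_j$, and (b) and (c) hold with $V_j=V$.

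We claim that every $P$-subset of $S$ contains a good set. Repeatedly remove the largest element and keep the largest class of remaining elements forming pairs of one type with it. Each step shrinks the set by a factor of at most $2Q$. We obtain $z_1>\dots>z_{2L}$ and types $\sigma_1,\dots,\sigma_{2L}$ such that $z_iz_{i'}$ has type $\sigma_i$ whenever $i<i'$.

Fix an outcome of the first $j-1$ steps for which the experiment is still running. The types $\sigma_1,\dots,\sigma_L$ have at most $q$ addresses. So at least
$$\tfrac12(L^2/q-L)\ge L^2/(4q)$$
pairs $i<i'\le L$ have equal addresses.

Now average over all outcomes, counting zero when the experiment has stopped. For some fixed $i\le L$, the expected number of $i'\in(i,L]$ such that $\sigma_{i'}$ and $\sigma_i$ have the same address is at least $\pi_jL/(4q)$. Take
$$z=z_i,\qquad V=\{z_{i+1},\dots,z_{i+L}\},\qquad\tau_j=\sigma_i,\qquad\lambda_{z_{i'}}=\sigma_{i'}.$$
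This gives a good set and proves the claim.

By double counting, the number of good sets in $S$ is at least
$$\binom{|S|}{L+1}\Big/\binom P{L+1}\ge(|S|/P)^{L+1}.$$
There are at most $|S|^L$ choices of $V$. Given $V$, condition (b) determines all the types except $\tau_j$ and $\lambda_{\min V}$. Hence one choice of $V$ and of the types works for at least $|S|/K$ elements $z$. Take this as $V_j$, and let those elements be the new reservoir. This ensures (a), (b) and (c).

**Step 2: finding one colour.** At most $q$ vertices are ever filed. By (c),
$$q\ge\sum_{j=1}^m\frac{\pi_j}{4q}\ge\frac{m\,\pi_{m+1}}{4q}.$$
Thus $\pi_{m+1}\le1/2$, and the experiment stops with probability at least $1/2$.

Suppose it stops at the word $\gamma_1\dots\gamma_{h-1}$. The $h$ prefixes of this word are occupied by vertices $y_{j_1},\dots,y_{j_h}$ with $j_1<\dots<j_h$. By the filing rule,
$$\tau_{j_l}(y_{j_i})=\lambda_{y_{j_l}}(y_{j_i})=\gamma_i\qquad(i<l).$$
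Define $\gamma_h$ arbitrarily. Some $2s$ of the $\gamma_i$ are equal.

By averaging, there are a fixed colour $\gamma$ and a fixed $2s$-set $J\subseteq[m]$ for which the event
$$\mathcal E:\qquad\tau_j(y_i)=\lambda_{y_j}(y_i)=\gamma\quad\text{for all }i<j\text{ in }J$$
has probability at least $1/(2rm^{2s})$. Keep only the sets indexed by $J$, and renumber them $V_1,\dots,V_{2s}$.

**Step 3: controlling common neighbourhoods.** The $y_j$ remain independent and uniform; we do not condition on $\mathcal E$. Define
$$A_j=\{x\in V_j:\ \tau_l(x)=\lambda_{y_l}(x)=\gamma\text{ for all }l>j\}.$$
For $X\subseteq V_{<j}$, define
$$A_j(X)=\{y\in A_j:\ \lambda_y(x)=\gamma\text{ for all }x\in X\}.$$
For fixed $X$, these sets depend only on $y_{j+1},\dots,y_{2s}$.

Say that $X$ *pins* $j$ if $X\subseteq V_{<j}$, $y_j\in A_j(X)$ and $|A_j(X)|<s$. For fixed $X$, this event depends only on $y_j,\dots,y_{2s}$. Given $y_{j+1},\dots,y_{2s}$, it has probability at most $s/L$.

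Put $w=\lceil s/(4d)\rceil$, so that $wd\le s/2$. Let $\mathcal F$ be the event that some list of $w$ subsets of $\bigcup_j V_j$, each of size at most $d$, pins at least $s$ distinct indices in total.

There are at most $(2sL+1)^{wd}\le(3sL)^{s/2}$ lists. For each list, there are at most $(w+1)^{2s}\le s^{2s}$ ways to choose $s$ indices and assign a member of the list to each. Exposing $y_{2s},\dots,y_1$ in that order gives
$$\Pr(\mathcal F)\le(3sL)^{s/2}s^{2s}(s/L)^s=(3s^7/L)^{s/2}\le m^{-5s/2}<\Pr(\mathcal E)$$
for large $s$. Fix an outcome in $\mathcal E\setminus\mathcal F$.

While some set of size at most $d$ pins at least $4d$ remaining indices, discard the indices it pins. If $s$ indices were ever discarded, this would happen within $w$ rounds, and $\mathcal F$ would hold. So we can retain $s$ indices such that every set of size at most $d$ pins fewer than $4d$ of them. We check (i) and (ii) for the corresponding sets $A_j$.

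If $x\in A_i$, $y\in A_j$ and $z\in A_l$ with $i<j<l$, then (a) gives $\chi(xyz)=\tau_j(x)=\gamma$. This proves (i).

For (ii), let $X\subseteq\bigcup_{i<j}A_i$. The event $\mathcal E$ gives $y_j\in A_j$. The definition of the sets $A_i$ gives $\lambda_{y_j}(x)=\gamma$ for all $x\in X$. Hence $y_j\in A_j(X)$. Unless $X$ pins $j$, the set $B=A_j(X)$ therefore has size at least $s$. For $y'<y$ in $B$ and $x\in X$, condition (b) gives $\chi(xy'y)=\lambda_y(x)=\gamma$. ∎

### 3.3 Proof of Theorem 4

Put $s=\lceil100kn/\log n\rceil$ and $d=\lceil k\log^2n\rceil$. Then $d\le s/4$ for large $n$.

We recall the Erdős–Rado reduction [9]. For $j\ge3$ and $N\ge2r$, every $r$-colouring of the $(j+1)$-subsets of an ordered set of size $2^{N^{j+1}}$ has an $N$-subset on which the colour depends only on the first $j$ elements.

To see this, repeatedly select the least remaining element $v$. Classify the other remaining elements $z$ by the colours of the sets $T\cup\{v,z\}$, where $T$ ranges over the $(j-1)$-sets of previously selected elements. Keep the largest class. Each step loses a factor of at most $2r^{N^{j-1}}\le2^{N^j}$, so $N$ elements can be selected.

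Now take any $r$-colouring of the $k$-subsets of an ordered set of size at least $t_{k-1}(C's)$, where $C'=C'(k,r)$ is large. Apply the reduction $k-3$ times. We obtain a subset of size at least $t_2(Cs)$, with $C$ as in Proposition 8, and a colouring $\chi$ of its triples. Each $k$-set in this subset has the $\chi$-colour of its first three elements. Proposition 8 gives $\gamma$ and $A_1<\dots<A_s$.

Partition $H$ by Lemma 7. Assign disjoint intervals of $[s]$ to the layers, in order, giving $u+4d$ indices to a layer with $u$ cells. This is possible because
$$83kn/\log n+4d\log n\le s.$$

Embed the layers in order, one cell at a time. For a cell $Y$, the set $\bigcup_{y,y'\in Y}T_{yy'}$ has size at most $d$ and lies in earlier layers. Let $X$ be its image, which lies in sets $A_i$ preceding the current interval. More than $4d$ indices of that interval are unused. By (ii), one of them has a set $B\subseteq A_j$ of size at least $s\ge|Y|$ all of whose pairs form $\gamma$-coloured triples with every $x\in X$. Map $Y$ injectively into $B$.

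It remains to check that every edge $e$ receives colour $\gamma$. If its vertices lie in distinct cells, this follows from (i).

Otherwise two vertices $y,y'\in e$ share a cell. The other vertices of $e$ lie in earlier layers, so $y,y'$ come last in the image of $e$. Those other vertices lie in distinct cells, since two in one cell would force $y,y'$ into a still earlier layer. If $k\ge4$, the first three vertices of the image thus lie in distinct sets $A_j$, and (i) applies. If $k=3$, the edge has colour $\gamma$ by the choice of $B$.

Hence $R(H;r)\le t_{k-1}(O(n/\log n))$. This proves Theorem 4 and completes the proof of Theorem 1. ∎

## 4. Sharpness for large girth

For $k\ge4$ and $g\ge4$, the four-colour bound in Theorem 2 is also optimal up to the value of $c$. Let $H$ have $n$ vertices, girth at least 4 and maximum degree at most $\Delta$. The graph of pairs covered by its edges has maximum degree at most $k\Delta$, and each neighbourhood spans at most $k^2\Delta$ edges. By [1], such a graph has a proper colouring with $l=O(\Delta/\log\Delta)$ colours. Given such a colouring, the proof of [5, Theorem 4] yields
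$$R(H;4)\le R(K_l^{(k)};4)^{(2l\Delta)^l}\,n;$$
see the remark ending Section 3 of that paper. For $k\ge4$, the right side is at most $t_{k-1}(O(\Delta/\log\Delta))\,n$.
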